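\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Anti-de Sitter Universes with non-minimal phantom and quantum
matter: classification and sharp energy conditions}

\vspace{8mm}

{\bf Abstract}
\end{center}

We find all the ways in which global Anti-de Sitter space can be supported by a
quantum CFT in an invariant state, a perfect fluid with $\rho+p>0$, and a
phantom scalar with curvature coupling $\xi$ and arbitrary potential. No
symmetry, equation of state or boundary condition is imposed on the classical
matter. Such a Universe can exist if and only if $\xi<1/2$, and for $\xi\neq0$
it belongs to one of two explicit families. The fluid can obey all four standard
energy conditions if and only if $0\le\xi\le1/3$. With the usual sign of the
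conformal anomaly, this range shrinks to $1/4<\xi\le1/3$ for a free phantom,
whose mass is then fixed, and it is empty for non-negative potentials.

\newpage

The observed cosmic acceleration \cite{SN} has made the phantom, a scalar with
reversed kinetic term, a much studied model of dark energy \cite{Caldwell}. Its
stress tensor can cancel that of ordinary matter, so a spacetime of constant
curvature need not be empty. Gibbons examined this in de Sitter (dS) space
\cite{Gibbons}, and Nojiri and Odintsov added the conformal anomaly \cite{NO}.
Negative curvature is of interest too, because of the AdS/CFT correspondence and
of recent phantom cosmologies with a phase of negative vacuum energy
\cite{Akarsu}.

The Anti-de Sitter (AdS) problem was posed by Elizalde and Quiroga Hurtado
\cite{EQ}. From one planar ansatz for a massless, minimally coupled phantom,
they concluded that an AdS Universe can sometimes be realized with most of the
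energy conditions intact. They proposed non-minimal coupling as the next
question, and later added a tachyon \cite{EQ2}. Semiclassical AdS solutions
without a fluid are given in \cite{JM}. For non-minimal coupling, the closest
results we know concern stealth scalars, whose stress tensor vanishes. These
were found by Ay\'on-Beato, Mart\'{\i}nez, Troncoso and Zanelli \cite{stealth},
and their form in (A)dS space is given in \cite{ART,EGL}. In the present setting
they correspond to $\rho+p=0$, where the problem reduces to a linear one.

In this letter we solve the problem with $\rho+p>0$, for every coupling $\xi$
and every potential $V$, without an ansatz. We first classify the solutions and
then find exactly which couplings allow the fluid to satisfy the energy
conditions throughout the Universe. For the usual sign of the anomaly the answer
is as follows.
\begin{center}
\begin{tabular}{lcc}
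\hline
phantom potential & weak condition & all four conditions\\
\hline
unrestricted & $\xi<1/2$ & $0\le\xi\le1/3$\\
$V\ge0$ & $\xi<0$ & no $\xi$\\
free, $V=-\frac12m^2C^2$ & $1/4<\xi<1/2$ & $1/4<\xi\le1/3$\\
\hline
\end{tabular}
\end{center}
Each entry is necessary and sufficient for some potential of the given class to
admit such a solution.

We use the signature $(-+++)$ and the phantom Lagrangian
$\frac12(\nabla C)^2+\frac12\xi RC^2-V(C)$. The potential is smooth on an open
interval containing the values of $C$, and it includes any bare cosmological
constant. The field equations are
\begin{gather}
G_{\mu\nu}=8\pi G\left\{(\rho+p)U_\mu U_\nu+pg_{\mu\nu}
-\Theta_{\mu\nu}-Vg_{\mu\nu}+T^A_{\mu\nu}\right\},\label{ein}\\
\Box C=\xi RC-V'(C),\label{kg}
\end{gather}
where $\rho$, $p$, $U$ refer to the fluid, $T^A_{\mu\nu}$ to the CFT, and
\be
\Theta_{\mu\nu}=\nabla_\mu C\nabla_\nu C-\tfrac12g_{\mu\nu}(\nabla C)^2
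+\xi\left(G_{\mu\nu}-\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box\right)C^2 .
\ee
The spacetime is global AdS$_4$,
\be\label{metric}
g=\lambda^{-2}\left(-u^2dt^2+dr^2+\sinh^2r\,g_{S^2}\right),\qquad
u=\cosh r,\quad t\in\mathbb R,
\ee
for which $R=-12\lambda^2$ and $G_{\mu\nu}=3\lambda^2g_{\mu\nu}$.

As in \cite{EQ}, the quantum stress tensor is AdS invariant, so it is fixed by
its trace $b(F+\frac23\Box R)+b'{\cal G}+b''\Box R$. The squared Weyl tensor $F$
vanishes and the Gauss-Bonnet invariant is ${\cal G}=24\lambda^4$. Hence
$T^A_{\mu\nu}=6b'\lambda^4g_{\mu\nu}$, and the anomaly enters only through
\be\label{P}
P=\frac{3\lambda^2}{8\pi G}-6b'\lambda^4 .
\ee
Ordinary conformal fields have $b'<0$. We assume $b'\le0$, so that $P>0$,
although the classification does not depend on this sign. In units with
$\lambda=1$, Eq.~(\ref{ein}) becomes
\begin{align}
(\rho+p)U_\mu U_\nu+pg_{\mu\nu}
={}&(1-2\xi)\nabla_\mu C\nabla_\nu C-2\xi C\nabla_\mu\nabla_\nu C\nonumber\\
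&+\left[(2\xi-\tfrac12)(\nabla C)^2+2\xi C\Box C+3\xi C^2+V+P\right]g_{\mu\nu}.
\label{main}
\end{align}
By a {\em filled AdS Universe} we mean a smooth solution $(C,\rho,p,U)$ of
(\ref{kg}) and (\ref{main}) on all of (\ref{metric}), with $U\cdot U=-1$ and
$\rho+p>0$ everywhere. The fluid is then conserved, by the Bianchi identity.

The configuration of \cite{EQ} is not of this kind. It uses the planar metric
with warp factor $e^{-2\lambda x^3}$, takes $U$ along the spacelike direction
$x^3$, and sets $C=\tilde ax^3+\tilde b$. The warp factor gives
$\Box C=-3\lambda\tilde a$, so the phantom equation fails unless $\tilde a=0$.
We therefore treat minimal coupling afresh.

\medskip

The first case is thus $\xi=0$. By (\ref{main}), the tensor
$(\rho+p)U_\mu U_\nu-\nabla_\mu C\nabla_\nu C$ is proportional to the metric.
Its rank is at most two, so it vanishes. The filled Universes are therefore
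exactly the solutions of (\ref{kg}) with everywhere timelike gradient, and
\be\label{min}
\rho=-\tfrac12(\nabla C)^2-V-P,\qquad p=-\tfrac12(\nabla C)^2+V+P .
\ee
For constant $V$ an example is $C=At$, with $\rho+p=A^2/u^2$.

We shall need two properties of these solutions. The field is strictly monotonic
along causal curves, and a radial light ray from $r=0$ reaches any radius in a
time less than $\pi/2$. Its values at time $t$ thus lie between its central
values at times $t\pm\pi/2$, and $C$ is bounded on every slab of finite
duration. By the mean value theorem, each static worldline has a point with
$0\le t\le1$ where $|\partial_tC|\le B$, with $B$ independent of the worldline.
There $\rho+p\le B^2/u^2$. This gives the first property,
\be\label{inf}
\inf\,(\rho+p)=0\qquad(\xi=0).
\ee

The second is that {\em $V=-\frac12m^2C^2$ with $m^2>0$ admits no filled
Universe at $\xi=0$}. Write $\Box=-u^{-2}\partial_t^2+L$. The operator $L$ is
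symmetric for the measure $d\sigma=u\sinh^2r\,dr\,d{\rm vol}_{S^2}$. Choose
$\Delta>3$ with $\Delta(\Delta-3)=m^2$. Then
$(L-m^2)u^{-\Delta}=-\Delta^2u^{-\Delta-2}$. Multiply (\ref{kg}) by
$u^{-\Delta}$, cut off smoothly between $r_0$ and $r_0+1$, and integrate by
parts. Since $C$ is bounded on slabs, the cutoff terms are
$O(e^{(3-\Delta)r_0})$, locally uniformly in $t$. Hence the continuous function
$M(t)=\int Cu^{-\Delta-2}d\sigma$ obeys $M''+\Delta^2M=0$ as a distribution, and
is periodic. But it is strictly monotonic, because $C$ is. This is a
contradiction.

\medskip

Now let $\xi\ne0$. At a zero of $C$ the same rank argument gives
\be\label{zero}
(\rho+p)U_\mu U_\nu=(1-2\xi)\nabla_\mu C\nabla_\nu C .
\ee
So zeros require $\xi<1/2$, and $U\cdot\nabla C\neq0$ at each of them. In
particular the set $C\neq0$ is dense. On this set we use the substitution from
the stealth literature \cite{stealth,ART,EGL},
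\be\label{s}
|C|=s^k,\quad k=\frac{2\xi}{4\xi-1}\quad(\xi\ne\tfrac14),\qquad\qquad
|C|=\exp s\quad(\xi=\tfrac14).
\ee
Put $\chi=k/s$ and $a=(k-1)/s$ in the first case, and $\chi=a=1$ in the second.
The first line on the right of (\ref{main}) equals
$-2\xi\chi C^2\nabla_\mu\nabla_\nu s$. The traceless part of (\ref{main}), and
Eq.~(\ref{kg}), become
\begin{gather}
\nabla\nabla s=(s+\mu)\,g+\beta\,U^\flat\otimes U^\flat,\qquad
\beta=-\frac{\rho+p}{2\xi\chi C^2}\neq0,\label{hess}\\
\Box s+a(s)(\nabla s)^2=h(s),\qquad h=-\frac{12\xi C+V'(C)}{\chi C}.\label{kgs}
\end{gather}
Here $U^\flat$ is the one-form of $U$, and (\ref{hess}) defines the function
$\mu$.

This disposes of the second case, $\xi\ge1/2$. There $C$ has no zeros and $k>0$,
so $s>0$ and $\beta<0$ everywhere. By (\ref{hess}), $s$ is a positive, strictly
concave function of the affine parameter along any null geodesic. Since these
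geodesics are complete, {\em no filled Universe exists for $\xi\ge1/2$}.

\medskip

There remains the general case, $\xi<1/2$ with $\xi\ne0$, in which $k\neq1$. We
work first near a point where $C\ne0$. By (\ref{hess}),
$\nabla\nabla s-sg$ is a Codazzi tensor of perfect fluid form. Such tensors are
known to define umbilic foliations \cite{MM}, and they underlie Stephani's
conformally flat fluids \cite{Stephani}. We describe the foliation by the
classical device of an envelope. The new step is to impose (\ref{kgs}) on it
with $h$ unknown.

Represent AdS by the position vector
$X=(u\cos t,u\sin t,\sinh r\,\vec n)\in\mathbb R^{2,3}$, with $X\cdot X=-1$. For
tangent fields, the flat derivative is $\partial_vW=\nabla_vW+(v\cdot W)X$.
Adjoin an orthogonal unit spacelike vector $e$, and define in $\mathbb R^{2,4}$
\be
Y=X-e,\qquad Q=\nabla s-(s+\mu)X,\qquad Z=Q+\mu e,\qquad I=Z\cdot Z .
\ee
Then $Y\cdot Y=0$, $s=Z\cdot Y$ and $(\nabla s)^2=I+2\mu s+s^2$, while
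(\ref{hess}) gives
\be\label{dZ}
dZ=(\beta U^\flat)\,U-(d\mu)\,Y .
\ee
Evaluate $d^2Z=0$ on independent vectors $v,w$ orthogonal to $U$:
\be
d(\beta U^\flat)(v,w)\,U+(\partial_v\mu)\,w-(\partial_w\mu)\,v=0 .
\ee
All three coefficients vanish. Hence $U$ is orthogonal to a foliation, and $Z$
is constant on its leaves. We take a product neighbourhood with connected
leaves. Since $\partial_UZ$ has square $-\beta^2$, the vector $Z$ traces a
timelike curve, and we label the leaves by its proper time $\tau$. With a dot
for $d/d\tau$, Eq.~(\ref{dZ}) reads
\be\label{S}
d\tau=\beta U^\flat,\qquad S\equiv\dot Z=U+HY,\qquad H=-\dot\mu .
\ee
Constancy of $S$ on a leaf gives $\nabla_vU=-Hv$ for $v\perp U$. So the leaves
are umbilic and $H=-\frac13\nabla\cdot U$. Moreover
\be\label{SY}
S\cdot Y=0,\qquad Y\cdot\partial_US=-S\cdot U=1,
\ee
and therefore $N\equiv\ddot Z\cdot Y=-1/\beta$. Since $\Box s=4(s+\mu)-\beta$,
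the phantom equation takes the form
\be\label{N}
\frac1N=h(s)-4(s+\mu)-a(s)\left(I+2\mu s+s^2\right).
\ee

On each leaf $\mu$ and $I$ are constant, so (\ref{N}) says that $N=f(s)$ with
$f$ smooth. On that leaf both $N$ and $s$ are affine functions of $X$. Such
functions have a Hessian proportional to the metric in AdS, and hence also on an
umbilic hypersurface. It follows that $f''ds\otimes ds$ is proportional to the
metric of the leaf, and so vanishes. Thus $f'(s)$ is constant on the leaf, and
\be
N=n_0(\tau)+n_1(\tau)s,
\ee
with smooth coefficients $n_1=f'(s)$ and $n_0=N-n_1s$. Equivalently,
$\ddot Z-n_1Z+n_0e$ is orthogonal to $Y$ all along the leaf. These vectors $Y$
span $\dot Z^\perp\simeq\mathbb R^{1,4}$, because their rays fill an open part
of its null cone. Consequently
\be\label{ode}
\ddot Z=n_1Z-n_0e+\gamma\dot Z,\qquad\mbox{and so}\qquad
\ddot Q=n_1Q+\gamma\dot Q,
\ee
for a smooth function $\gamma(\tau)$. Note that $\dot Q\neq0$, since its square
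is $-1-\dot\mu^2$.

By (\ref{ode}), the bivector $Q\wedge\dot Q$ vanishes either identically or
nowhere. Suppose it vanishes nowhere. Then $s$ is not constant on any leaf,
since otherwise $Z+se$ would be proportional to $\dot Z$. Each leaf thus has
points near which $s$ and $\tau$ are independent variables. Differentiating
(\ref{N}) in $\tau$ at fixed $s$ removes the unknown potential:
\be\label{key}
\frac{\dot n_0+\dot n_1s}{(n_0+n_1s)^2}=
\begin{cases}
2(k+1)\dot\mu+(k-1)\dot I/s, & \xi\neq1/4,\\
4\dot\mu+\dot I+2\dot\mu s, & \xi=1/4 .
\end{cases}
\ee
For every $\tau$ this is an identity between rational functions of $s$.

Let $\xi\neq1/4$. Where $n_0n_1\neq0$, the right side has no pole at
$s=-n_0/n_1$, which forces $\dot n_0=\dot n_1=0$. The set of such $\tau$ is
therefore both open and closed. If it is empty, then $n_0\equiv0$ or
$n_1\equiv0$, because the two never vanish together. For $\xi=1/4$ the same
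argument applies to the set where $n_1\neq0$. Altogether three situations can
arise.

\begin{enumerate}
\item[(a)] $Q\wedge\dot Q\equiv0$ or $n_1\equiv0$. Then $\dot Q$ has a fixed
direction, by (\ref{ode}). So $S$ moves in a fixed two-plane containing $e$.

\item[(b)] Eq.~(\ref{key}) holds, $\xi\ne1/4$ and $n_0\equiv0$. Then $Z$ obeys a
homogeneous linear equation of second order, so $Z$ and $S$ move in a fixed
two-plane. Eq.~(\ref{key}) says that $(k+1)\dot\mu=0$ and that
$\nu_0=1/n_1+(k-1)I$ is constant. If $k\neq-1$, that is $\xi\neq1/6$, the
$e$-component of (\ref{ode}) gives $\mu=0$, and the plane is orthogonal to $e$.
For every $k$, Eq.~(\ref{N}) now gives $h=(k+3)s+\nu_0/s$. Integrating, we get
\be\label{V}
V=V_0-\tfrac12m_\xi^2C^2-\nu|C|^q,\qquad q=2-\frac2k=\frac{1-2\xi}{\xi},
\ee
with constants $V_0$ and $\nu$, where
\be\label{mass}
m_\xi^2=k(k+3)+12\xi=2\xi(2k^2+5k+3)
=\frac{2\xi(6\xi-1)(16\xi-3)}{(4\xi-1)^2}.
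\ee
The same mass and exponent occur in the stealth potentials \cite{ART,EGL}.

\item[(c)] Eq.~(\ref{key}) holds, $n_0$ and $n_1\neq0$ are constant, and
$n_0\neq0$ unless $\xi=1/4$. Then $\dot I=0$. Also $\dot\mu=0$: for $\xi=1/4$
this is read from (\ref{key}), and otherwise it follows from
$1=Z\cdot\ddot Z=n_1I-n_0\mu$. Hence $Q$ has constant square, and $Q$ and
$S=\dot Q$ move in a fixed two-plane orthogonal to $e$. The $e$-component of
(\ref{ode}) gives $\mu=n_0/n_1$.
\end{enumerate}

\medskip

We now pass to the whole Universe. The vector $S=U-\frac13(\nabla\cdot U)Y$ is
smooth everywhere, including the zeros of $C$, and satisfies (\ref{SY}). So $S$
and $\partial_US$ are independent and span a smooth field of two-planes $\Pi$.
We have just shown that $\Pi$ is locally constant on a dense open set. It is
therefore a single fixed plane.

This plane is negative definite. Otherwise, as it contains the timelike vector
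$S$, it would contain a nonzero null vector $l$. The $\mathbb R^{2,3}$ part of
$l$ is nonzero and has non-positive square, so $l\cdot X$ takes every real value
on AdS. At a point where $l\cdot Y=0$, the vector $Y$ would be orthogonal to
both $l$ and $S$, hence to $\Pi$, contradicting (\ref{SY}). In particular
$e\notin\Pi$, and (a) never occurs.

Choose an orthonormal basis $f_1,f_2$ of $\Pi$ with $f_1\perp e$, and write
$f_2\cdot e=\sinh\eta$. After an AdS isometry, the functions $y_j=-f_j\cdot Y$
are given by
\be\label{Om}
y_1+iy_2=u\cos t+i\left(u\sin t\cosh\eta+\sinh\eta\right)
\equiv\Omega\exp(i\vartheta).
\ee
By (b) and (c), $\eta=0$ unless $\xi=1/6$, and then simply $\Omega=u$ and
$\vartheta=t$. For any $\eta$, the curve (\ref{Om}) at fixed $u$ is an ellipse
around the origin. So $\vartheta$ increases with $t$ from $-\infty$ to $\infty$,
and its level sets are connected graphs over space, on which
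$\Omega\ge u-|\sinh\eta|$ is unbounded. These level sets are the leaves, because
$S\in\Pi$ is constant on a leaf and $S\cdot Y=0$.

For $\xi\neq1/4$, situations (b) and (c) are distinguished by the vanishing of
$n_0$, and for $\xi=1/4$ only (c) is left. So just one of them holds on each
connected component of the set $C\neq0$.

Suppose that (c) holds on some component. Both $Q$ and the projection of $X$ on
$\Pi$ are orthogonal to $\dot Q$, so they are parallel. Hence $s+\mu=Q\cdot X$
is a constant multiple of $u$. Then $U\cdot\nabla C=0$, and by (\ref{zero}) the
component has no boundary points. It is the whole Universe. We now use
$\nabla\nabla u=ug+u^{-1}U^\flat\otimes U^\flat$ in (\ref{hess}). The conditions
$\rho+p>0$ and, for $\xi\neq1/4$, $s>0$ for all $u\ge1$, leave the
{\em static family}
\be\label{static}
\begin{array}{lll}
C=A(u+c)^k,&\rho+p=-2\xi kA^2(u+c)^{2k-1}/u,&\xi<1/4,\\[1mm]
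C=A\exp(-\alpha u),&\rho+p=\alpha A^2\exp(-2\alpha u)/(2u),&\xi=1/4,
\end{array}
\ee
with $A\neq0$, $c>-1$, $c\neq0$ and $\alpha>0$. Conversely, each of these
profiles is a solution for one potential, unique on the range of $C$ up to an
additive constant. Indeed $dC/du\neq0$, so (\ref{kg}) determines $V'$ from
\be\label{Vstatic}
V'(C)=-12\xi C-(u^2-1)\frac{d^2C}{du^2}-\left(4u-\frac1u\right)\frac{dC}{du}.
\ee
The pressure depends only on $u$ and obeys the conservation law
\be\label{euler}
u\,\frac{dp}{du}=-(\rho+p).
\ee
Its integration constant can be set at will by shifting $V$.

Otherwise (b) holds on every component. Then $s=Z\cdot Y$ with $Z\in\Pi$, so
$s/\Omega$ is constant along the leaves. By continuity the same is true of
$C\Omega^{-k}$ everywhere. This gives the {\em separable family}
\be\label{sep}
C=\Omega^k\varphi(\vartheta),
\ee
with $\varphi$ smooth on $\mathbb R$. Its zeros are simple, by (\ref{zero}).

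To compute the fluid, put $(\epsilon_1,\epsilon_2)=(0,\sinh\eta)$. Then
\be
\nabla\nabla y_j=(y_j-\epsilon_j)g,\qquad
\nabla y_i\cdot\nabla y_j=-\delta_{ij}+y_iy_j-\epsilon_iy_j-\epsilon_jy_i ,
\ee
and $U^\flat=\pm\Omega\,d\vartheta$. Abbreviate $K=\varphi'^2+k^2\varphi^2$,
$D=\varphi''+k^2\varphi$ and $\omega=\epsilon_2\,\partial C/\partial y_2$. Since
$C$ is homogeneous of degree $k$ in $y$,
\begin{align}
(\nabla C)^2&=k^2C^2-\Omega^{2k-2}K-2kC\omega,\nonumber\\
\Box C&=k(k+3)C-\Omega^{k-2}D-2(k+1)\omega,\label{boxC}\\
(1-2\xi)\nabla C\nabla C-2\xi C\nabla\nabla C
&=\Omega^{2k-2}\left[(1-2\xi)K-2\xi\varphi D\right]U^\flat\otimes U^\flat
\nonumber\\
&\quad-2\xi C(kC-\omega)g .\nonumber
\end{align}
In the last equation we used $(1-2\xi)k=2\xi(k-1)$. The terms with $\omega$ in
(\ref{main}) add up to $-4\xi(k+1)C\omega\,g$. Now $(k+1)\omega=0$, since either
$\eta=0$ or $k=-1$. Therefore
\begin{align}
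\rho+p&=\Omega^{2k-2}\left[(1-2\xi)K-2\xi\varphi D\right],\nonumber\\
p&=P+V+\tfrac12m_\xi^2C^2
+\Omega^{2k-2}\left[(\tfrac12-2\xi)K-2\xi\varphi D\right].\label{rp}
\end{align}
On each interval where $\varphi\neq0$ the potential has the form (\ref{V}). By
(\ref{boxC}), Eq.~(\ref{kg}) reduces to
\be\label{osc}
\varphi\,(\varphi''+k^2\varphi)=-\nu q|\varphi|^q,
\ee
with first integral $E=\frac12(\varphi'^2+k^2\varphi^2)+\nu|\varphi|^q$.
Inserting this in (\ref{rp}), with $\xi q=1-2\xi$ and $kq=2k-2$, we obtain
\be\label{eos}
\rho=E\,\Omega^{2k-2}-(P+V_0),\qquad p=(1-4\xi)E\,\Omega^{2k-2}+(P+V_0).
\ee
By continuity of $\rho$ and $p$, the constants $E$ and $V_0$ do not change
across a zero of $\varphi$. The condition $\rho+p>0$ means $E>0$. The same
calculation proves the converse, for any solution of (\ref{osc}) on $\mathbb R$
with $E>0$, provided $V$ is smooth on the resulting range of $C$. For $\xi=1/6$
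these are conformal images of the familiar homogeneous fields on the Einstein
static Universe.

The classification is complete. {\em For $\xi\neq0$ and any potential, a filled
AdS Universe requires $\xi<1/2$. Up to an isometry it is either a static
solution (\ref{static}) or, for $\xi\neq1/4$, a separable solution (\ref{sep})
with potential (\ref{V}) and fluid (\ref{eos}).} Unless $\xi=1/6$, the fluid is
static and spherically symmetric, even when the phantom oscillates.

\medskip

We can now decide which energy conditions the fluid can satisfy at all points.
They are:
\begin{enumerate}
\item null (NEC): $\rho+p\ge0$;
\item weak (WEC): the NEC and $\rho\ge0$;
\item strong (SEC): the NEC and $\rho+3p\ge0$;
\item dominant (DEC): $\rho\ge|p|$.
\end{enumerate}
The NEC holds in any filled Universe. For the others we use that $0<k<1/2$ if
$\xi<0$, that $k<0$ if $0<\xi<1/4$, and that $k>1$ if $1/4<\xi<1/2$.

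First let the potential be unrestricted. For $\xi<1/2$ with $\xi\neq0,1/4$, take
$\nu=0$, $V_0=-P$ and $\varphi=A\cos k\vartheta$. For $\xi=0$, take $V=-P$ and
$C=At$. In both cases $\rho>0$ and
\be\label{w}
p=(1-4\xi)\rho .
\ee
So the WEC holds, and all four conditions hold if $0\le\xi\le1/3$. For
$\xi=1/4$, take (\ref{static}) with $\alpha\ge1$ and $p(\infty)=0$. Integrating
(\ref{euler}) gives $0<p\le(\rho+p)/(2\alpha u)\le(\rho+p)/2$, and again all
four hold.

No other coupling allows all four. If $1/3<\xi<1/2$, the solution is separable,
and
\be\label{sec}
\rho+3p=4(1-3\xi)E\,\Omega^{2k-2}+2(P+V_0)
\ee
tends to $-\infty$ at large $r$. If $\xi<0$, then in both families $\rho+p$ is
asymptotic to a positive multiple of $u^{2k-2}$. By (\ref{euler}) or
(\ref{eos}), $p$ has a limit $p_\infty$, and
\be
\frac{p-p_\infty}{\rho+p}\longrightarrow\frac1{2-2k}>\frac12 .
\ee
The SEC requires $p_\infty\ge0$. Then $p>\rho$ at large $r$, which violates the
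DEC. This proves the first row of the table.

Next let $V\ge0$. For $\xi=0$, Eqs.~(\ref{min}) and (\ref{inf}) give
$\inf\rho\le-P<0$. For $0<\xi\le1/4$, consider $\rho+V+P=\Theta(U,U)$ along a
leaf on which $C\neq0$. It tends to zero as $r\to\infty$. In the separable
family this follows from (\ref{V}) and (\ref{eos}), because $k<0$ and $q>0$. In
the static family it follows from the decay of $C$ and its radial derivatives.
Again $\inf\rho\le-P$. For $1/4<\xi<1/2$, the field is unbounded along such a
leaf, while $m_\xi^2>0$ and $0<q<2$. The potential (\ref{V}) is then unbounded
below, contrary to assumption. So the WEC requires $\xi<0$, and by the first row
the four conditions never hold together.

For $\xi<0$ the WEC can indeed be met. Take $\varphi=A>0$ constant and $V_0=-P$.
Eq.~(\ref{osc}) gives $\nu A^q=-k^2A^2/q>0$, so $E>0$ and $\rho>0$. The
potential (\ref{V}) increases on the range $C\ge A$ of the field, and
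\be
V(A)=-P+|\xi|A^2\left(2k^2+5k+3-\frac{k^2}{1-2\xi}\right)>-P+3|\xi|A^2 .
\ee
For $3|\xi|A^2\ge P$ it is positive there, and it extends to a smooth positive
function on $\mathbb R$. This proves the second row. Note that $C$ is unbounded
in every solution with $\xi<0$. {\em Hence no filled AdS Universe has $V\ge0$,
an everywhere positive gravitational coefficient $1+8\pi G\xi C^2$, and a fluid
obeying the WEC.}

Finally consider the free phantom, $V=-\frac12m^2C^2$ with $m^2$ real. This is
the Klein-Gordon field with the overall sign of its Lagrangian reversed, and
there is no bare cosmological constant. For $\xi=0$ the WEC cannot hold: $m^2>0$
was excluded above, and $m^2\le0$ means $V\ge0$.

For $\xi\neq0$ the static family is excluded, since by (\ref{Vstatic}) its
$V'/C$ is a rational function of $u$ with a pole at $u=0$, and so is not
constant. In the separable family $q\neq0,2$, so (\ref{V}) requires $V_0=\nu=0$
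and $m^2=m_\xi^2$. We restore $\lambda$ and conclude that {\em a free phantom
with $\xi\neq0$ supports a filled AdS Universe if and only if $\xi<1/2$,
$\xi\neq1/4$ and}
\be\label{tuning}
m^2=\frac{2\xi(6\xi-1)(16\xi-3)}{(4\xi-1)^2}\,\lambda^2 .
\ee
Up to isometries, the only solutions are
\begin{gather}
C=A\,\Omega^k\cos k(\vartheta-\vartheta_0),\nonumber\\
\rho=\tfrac12\lambda^2k^2A^2\Omega^{2k-2}-P,\qquad
p=\tfrac12(1-4\xi)\lambda^2k^2A^2\Omega^{2k-2}+P .\label{free}
\end{gather}
By (\ref{sec}), the SEC holds exactly when $\xi\le1/3$. If $\xi<1/4$, then
$\rho\to-P$ at infinity, and the WEC and DEC fail. If $1/4<\xi<1/2$, both $\rho$
and $\rho-p$ are smallest at $r=0$. The WEC then holds exactly when
$\lambda^2k^2A^2\ge2P$, and the DEC exactly when $\xi\lambda^2k^2A^2\ge P$.
Therefore {\em the solutions (\ref{free}) obey all four conditions if and only
if}
\be\label{window}
\frac14<\xi\le\frac13\qquad\mbox{and}\qquad
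\xi k^2A^2\ge\frac3{8\pi G}-6b'\lambda^2 .
\ee
This proves the third row. The anomaly raises the required amplitude but does
not move the interval of couplings. The simplest example is $\xi=1/3$,
$m^2=14\lambda^2$, with
\be
C=A\cosh^2r\cos2t,\qquad\rho=2\lambda^2A^2\cosh^2r-P,\qquad\rho+3p=2P .
\ee

For a massless phantom, (\ref{tuning}) leaves only the non-minimal couplings
$\xi=1/6$ and $\xi=3/16$, and the WEC fails for both. In the model of \cite{EQ}
itself, $\xi=V=0$, Eq.~(\ref{min}) shows that the NEC and SEC always hold. The
DEC fails at every point, since $\rho-p=-2P$, and by (\ref{inf}) the WEC fails
somewhere in every filled Universe.

The dS Universe of radius $\ell$ \cite{NO} behaves differently. For $\xi=V=0$,
Eq.~(\ref{min}) holds with $P$ replaced by $-3/(8\pi G\ell^2)-6b'/\ell^4$. For
$b'<0$ this vanishes at the radius $\ell^2=-16\pi Gb'$ of anomaly-driven
inflation \cite{Star}. In the closed slicing, the field with
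$dC/dt\propto\cosh^{-3}(t/\ell)$ then gives a global solution with $p=\rho>0$.
Thus the minimal model can satisfy all four conditions in dS space, but never in
AdS space.

\medskip

In summary, we have classified the AdS Universes filled with a phantom, a
perfect fluid and quantum conformal matter, and found the exact ranges of $\xi$
compatible with the energy conditions. All four can hold, at a price. The
examples (\ref{w}) with $0\le\xi<1/4$ have $0<dp/d\rho\le1$, but need a negative
constant in the potential. The free solutions (\ref{window}) need no such
constant, but they grow towards the boundary and have $dp/d\rho=1-4\xi<0$. We
make no claim about stability. It would be worthwhile to study the perturbations
of both families, and to extend the classification to fluids for which $\rho+p$
vanishes in part of the Universe.

\end{document}
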